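\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\fin}{\mathrm{fin}}

\title{\bf A short proof of the Calder\'on--Zygmund decomposition\\ on trees with flow measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levi, Santagati, Tabacco and Vallarino proved a Calder\'on--Zygmund decomposition on trees with a locally doubling flow measure. We give a short proof of their theorem, with no loss in the constants, in which an explicit rule based on the $3$-adic valuation of the levels replaces their geometric constructions. The John--Nirenberg inequality and the duality between $H^1$ and $BMO$ are then derived from it.
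\end{abstract}

\section{Introduction}

Let $T$ be a tree hanging from one of its boundary points, and let $m$ be a \emph{flow measure} on its vertices, so that each vertex weighs as much as all its sons together. Such a measure is seldom doubling, and balls are of little use for Calder\'on--Zygmund theory. Levi, Santagati, Tabacco and Vallarino \cite{LSTV} showed that, if $m$ is locally doubling, the theory can be built on a different family of sets, the \emph{admissible trapezoids}. Their central result \cite[Th.~3.6]{LSTV} splits an integrable function into a bounded part and pieces of mean zero supported in disjoint admissible trapezoids. Our purpose is to give a simpler proof of that theorem.

\smallskip

The first decomposition of this kind, for homogeneous trees and the canonical flow, is due to Hebisch and Steger \cite{HS}. The setting of \cite{LSTV} has since been used to study Riesz transforms \cite{MSTV} and weights \cite{OSV,LZ}. The proof in \cite{LSTV} has three geometric ingredients. An algorithm with four cases cuts a trapezoid into smaller ones. The measures of the pieces are estimated case by case. Finally, to give the algorithm a starting point, the tree is partitioned into trapezoids of large measure, by two different constructions according to whether $m$ is bounded along the ray to the root.

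One may also start from a global dyadic family, as De Mari, Levi, Monti and Vallarino \cite{DLMV} do on Lie groups of exponential growth. However, the families in \cite{LVY}, \cite[Th.~5.3]{LSTV} and \cite{DLMV} require both a cutting algorithm and a second algorithm that enlarges a set in alternating directions. The abstract covering argument of Hebisch \cite{H} gives a weaker conclusion, in which the supports may overlap.

\smallskip

We write down a global family directly. Below a vertex of level $n$, we cut at the following levels:
\begin{center}
\emph{for each value of the $3$-adic valuation, the largest integer less than $n$ with that valuation.}
\end{center}
As $n$ grows an old cut can only disappear, so the resulting partitions are nested. The pieces are admissible by two elementary facts about multiples of $3^k$, proved in Lemma \ref{cuts}. The decomposition then follows from the classical selection of maximal sets. There is no algorithm, no starting partition and no distinction based on the growth of $m$. No result of \cite{LSTV} is used.

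Keeping the most recent integer of each $2$-adic valuation is an old device in computing. It underlies Gosper's loop detector \cite[Item~132]{HAK} and the Tower of Hanoi backup schedule; see \cite{MZD} for related schemes. What we add is the observation that its ternary version produces admissible trapezoids.

\smallskip

Section \ref{s:pre} fixes the notation, and Section \ref{s:CZ} contains the whole proof of the main theorem, Theorem \ref{CZ}. Section \ref{s:H} is an application: we recover the equivalence of the atomic Hardy spaces, the John--Nirenberg inequality and the duality theorem of \cite{LSTV} from a single finite telescoping sum. We do not revisit the maximal theorem or the interpolation results of that paper.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the parameters $c$ and $\beta$ introduced below.

\section{Preliminaries}\label{s:pre}

\subsection{Trees with root at infinity}

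Let $T$ be a tree with vertex set $V$ and geodesic distance $d$. Fix a vertex $o$ and a boundary point $\zeta$, the root. We write $y\le x$, and call $x$ an \emph{ancestor} of $y$, if $x$ lies on the ray from $y$ to $\zeta$. The neighbour of $y$ on this ray is its \emph{predecessor} $p(y)$, and $s(x)=\{y:p(y)=x\}$ is the set of \emph{sons} of $x$. The \emph{level} $\ell:V\to\Z$ is determined by $\ell(o)=0$ and $\ell(p(y))=\ell(y)+1$. A vertex $y$ has exactly one ancestor at each level $n\ge\ell(y)$, and any two vertices have a common ancestor.

\subsection{Flow measures}

A \emph{flow measure} is a function $m:V\to(0,\infty)$ such that $m(x)=\sum_{y\in s(x)}m(y)$ for every $x$. We regard it as a measure on $V$, and denote by $f_S$ the average of a function $f$ over a set $S$.

Throughout, $m$ is a \emph{locally doubling} flow measure: for each $r>0$, the ratio $m(B_{2r}(z))/m(B_r(z))$ of the measures of closed balls is bounded in $z$. We use this only through the existence of a constant $c>1$ such that
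\begin{equation}\label{c}
m(p(y))\le c\,m(y),\qquad y\in V.
\end{equation}
To obtain \eqref{c}, take $z\in s(y)$ and note that $p(y)\in B_2(z)$, while $m(B_1(z))=m(y)+2m(z)\le 3m(y)$. We fix any $c$ for which \eqref{c} holds. Each vertex then has at most $c$ sons.

\section{Calder\'on--Zygmund theory}\label{s:CZ}

\subsection{Admissible trapezoids}

For $x\in V$ and integers $1\le a<b$, the \emph{trapezoid} with root $x$ and depths $a,b$ is the finite set
\[
R_a^b(x)=\{y\le x:\ a\le \ell(x)-\ell(y)<b\}.
\]
Each of its levels has mass $m(x)$, so
\[
m(R_a^b(x))=(b-a)\,m(x).
\]
As in \cite{LSTV}, we fix $\beta\ge12$, and the family $\mathcal R$ of \emph{admissible trapezoids} consists of the singletons and of the sets $R_a^b(x)$ with $2a\le b\le\beta a$.

\subsection{An explicit family of partitions}

Let $\nu(u)$ be the exponent of $3$ in the integer $u$, with $\nu(0)=\infty$. For $t\in\frac12\Z$, the set of \emph{cuts} at time $t$ is
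\[
C_t=\{u\in\Z:\ u<t,\ \text{and }\nu(w)\ne\nu(u)\text{ for all integers }w\in(u,t)\}.
\]

\begin{lem}\label{cuts}
The following hold.
\begin{itemize}
\item[(i)] If $u<v$ belong to $C_t$, then $2v-u\ge t$.
\item[(ii)] For each integer $k\ge0$ there is $u\in C_t$ with $3^k<t-u\le3^{k+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\nu(2v)=\nu(v)\ne\nu(u)$, the integer $2v-u$ has valuation $\min\{\nu(u),\nu(v)\}$. It exceeds both cuts, so it cannot be less than $t$. This proves (i).

In the interval $[t-3^{k+1},t)$ there occur both the valuation $k$ and a larger one. Their last occurrences are two distinct cuts divisible by $3^k$, and at most one of these lies in $[t-3^k,t)$.
\end{proof}

Put $n=\lfloor t\rfloor$, and let $1=h_0<h_1<\cdots$ list the number $1$ together with the positive numbers $n-u$, $u\in C_t$. The list is infinite by (ii), so
\[
\D_t=\big\{\{y\}:\ \ell(y)\ge n\big\}\ \cup\ \big\{R_{h_j}^{h_{j+1}}(x):\ \ell(x)=n,\ j\ge0\big\}
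\]
is a partition of $V$. We call the members of these partitions \emph{cells}, and write $Q_t(y)$ for the cell of $\D_t$ containing $y$.

For instance, $C_{21}=\{20,18,15,0,-27,-81,\dots\}$ gives the depths $1,3,6,21,48,102,\dots$. At time $21+\frac12$ the cut $21$ supersedes the cut $15$, and the cells $R_3^6(x)$ and $R_6^{21}(x)$ merge.

\begin{prop}\label{cells}
Let $K=\max\{2c,8\}$. For all $y\in V$ and $t\in\frac12\Z$:
\begin{itemize}
\item[(i)] $2h_j\le h_{j+1}\le9h_j$ for all $j$, so every cell is admissible;
\item[(ii)] $Q_t(y)\subset Q_{t+1/2}(y)$, so any two cells are nested or disjoint;
\item[(iii)] $m(Q_t(y))\to\infty$ as $t\to\infty$;
\item[(iv)] $m(Q_{t+1/2}(y))\le K\,m(Q_t(y))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Clearly $h_1\ge2h_0$. For $j\ge1$ we have $h_j=n-v$ and $h_{j+1}=n-u$ with cuts $u<v$, so $h_{j+1}-2h_j=2v-u-n\ge0$ by Lemma \ref{cuts}(i). For the upper bound, choose $k$ with $h_j<3^k\le3h_j$. Lemma \ref{cuts}(ii) gives a cut $w$ with $h_j<3^k\le n-w\le 9h_j$.

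(ii) Two distinct vertices $y,z$ with $\ell(y)\le\ell(z)$ share a cell of $\D_t$ exactly when $\ell(z)<n$, they have the same ancestor at level $n$, and no cut lies in $[\ell(y),\ell(z))$. These conditions persist as $t$ increases, because an integer below $t$ which is not a cut never becomes one.

(iii) If $n>\ell(y)$, then $Q_t(y)=R_a^b(x)$ with $m(x)\ge m(y)$ and $b-a\ge b/2>(n-\ell(y))/2$.

(iv) Write $Q\subset Q'$ for the two cells. We may assume $\ell(y)<\lfloor t+\frac12\rfloor$, since otherwise both are $\{y\}$. Let $x$ be the ancestor of $y$ at level $n$.

If $t=n$, the root does not change. Thus $Q=R_a^b(x)$ and $Q'=R_{a'}^{b'}(x)$ with $a'\le a$, and (i) gives
\begin{equation}\label{sameroot}
b'-a'\le8a'\le8a\le8(b-a).
\end{equation}

If $t=n+\frac12$, the cuts do not change. The cell $Q'$ has root $p(x)$, and its levels form the interval of integers $J=(u,v]$ between two consecutive cuts. If $\ell(y)<n$, the levels of $Q$ are $J\setminus\{n\}$. If $\ell(y)=n$, then $Q=\{x\}$, and $|J|\le2$ because $n-1$ or $n-2$ is a cut by Lemma \ref{cuts}(ii) with $k=0$. Either way $|J|\,m(x)\le2m(Q)$, and hence $m(Q')=|J|\,m(p(x))\le2c\,m(Q)$.
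\end{proof}

\subsection{Calder\'on--Zygmund decomposition}

The next theorem is \cite[Th.~3.6]{LSTV}. It is stated there with the constant $\max\{2c,\beta-1,3\}$, which is at least $K$.

\begin{thm}[Calder\'on--Zygmund decomposition]\label{CZ}
Let $f\in L^1(m)$ and $\alpha>0$. There are pairwise disjoint admissible trapezoids $E_i$ and a decomposition $f=g+\sum_ib^i$ such that, with $K=\max\{2c,8\}$,
\begin{itemize}
\item[(i)] $|g|\le K\alpha$;
\item[(ii)] $b^i$ vanishes outside $E_i$;
\item[(iii)] $\|b^i\|_1\le2K\alpha\,m(E_i)$ and $\int b^i\,dm=0$;
\item[(iv)] $\sum_i m(E_i)\le\|f\|_1/\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
Call a cell $Q$ \emph{heavy} if $\int_Q|f|\,dm>\alpha\,m(Q)$. Heavy cells have measure less than $\|f\|_1/\alpha$. So, by Proposition \ref{cells}, if $y$ lies in a heavy cell there is a last time $t$ at which $Q_t(y)$ is heavy. The cells $E_i$ obtained in this way are the maximal heavy cells, and they are disjoint and admissible. For $E_i=Q_t(y)$ as above, $Q_{t+1/2}(y)$ is not heavy, whence
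\begin{equation}\label{stop}
\alpha\,m(E_i)<\int_{E_i}|f|\,dm\le\alpha\,m(Q_{t+1/2}(y))\le K\alpha\,m(E_i).
\end{equation}
Every singleton is a cell, so $|f|\le\alpha$ outside $\bigcup_iE_i$. Put $b^i=(f-f_{E_i})\chi_{E_i}$ and $g=f-\sum_ib^i$. Then $g=f_{E_i}$ on $E_i$ and $g=f$ elsewhere. Property (ii) and the vanishing of the integrals hold by construction. The upper bound in \eqref{stop} gives (i) and (iii), and summing the lower bound gives (iv).
\end{proof}

\begin{oss}
The half-integer times serve only to improve the constant: integer times alone give $16c$ in place of $K$. The base $3$ is used because doubling does not change the valuation. In base $2$ the cuts at time $5$ would begin $4,3,2$, producing the depths $a=2$, $b=3$, which violate $b\ge2a$.
\end{oss}

\section{$BMO$ and Hardy spaces}\label{s:H}

We now derive \cite[Prop.~4.6, Th.~4.2, Cor.~4.3 and Th.~4.10]{LSTV}. The techniques of this section are classical. Telescoping over stopping times is the usual way to produce martingale atoms (see \cite{He}), the passage from atoms to $BMO_q$ is found in \cite{CW}, and the truncation in Theorem \ref{dual} is that of \cite[Ch.~IV]{S}.

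\subsection{Hardy spaces}

Let $1<p\le\infty$, with conjugate exponent $p'$. A \emph{$(1,p)$-atom} is a function of integral zero, supported in some $R\in\mathcal R$, whose $L^p$ norm is at most $m(R)^{-1/p'}$. The space $H^{1,p}(m)\subset L^1(m)$ consists of the sums $\sum_j\lambda_jf_j$ of $(1,p)$-atoms with $\sum_j|\lambda_j|<\infty$. It is normed by the infimum of $\sum_j|\lambda_j|$ over all such representations.

We put $H^1(m)=H^{1,\infty}(m)$. The finite sums form a dense subspace $H^1_\fin(m)$, and $\|f\|_\fin$ denotes the infimum taken over finite representations by $(1,\infty)$-atoms. If $f$ has integral zero and is supported in $R\in\mathcal R$, then
\begin{equation}\label{atom}
\|f\|_{H^1}\le\|f\|_\fin\le m(R)\|f\|_\infty.
\end{equation}

\begin{prop}\label{atoms}
There is $A\ge1$, depending only on $c$ and $\beta$, such that $\|f\|_\fin\le Ap'$ for every $p\in(1,\infty)$ and every $(1,p)$-atom $f$. Consequently $H^{1,p}(m)=H^1(m)$, with equivalent norms.
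\end{prop}

\begin{proof}
The second assertion follows from the first, because $(1,\infty)$-atoms are $(1,p)$-atoms. We begin by showing that every function $f$ supported in a cell $Q$ satisfies
\begin{equation}\label{oncell}
\|f-f_Q\chi_Q\|_\fin\lesssim p'\,m(Q)^{1/p'}\|f\|_p.
\end{equation}
By homogeneity we may assume $\|f\|_p^p=m(Q)$. For $k\ge0$, let $\mathcal E_k$ be the family of cells and $g_k$ the bounded part constructed in the proof of Theorem \ref{CZ} with $\alpha=2^k$. By H\"older's inequality no cell containing $Q$ is heavy, so all these cells lie in $Q$, and
\[
\sum_{E\in\mathcal E_k}m(E)\le2^{-kp}\sum_{E\in\mathcal E_k}\int_E|f|^p\,dm\le2^{-kp}m(Q).
\]
Each cell of $\mathcal E_{k+1}$ lies in a cell of $\mathcal E_k$. Hence $g_{k+1}-g_k$ vanishes outside the cells of $\mathcal E_k$ and has integral zero on each of them. Since $f$ is bounded, $g_k=f$ for large $k$, and we have the finite sum
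\[
f-f_Q\chi_Q=(g_0-f_Q\chi_Q)+\sum_{k\ge0}\sum_{E\in\mathcal E_k}(g_{k+1}-g_k)\chi_E.
\]
We apply \eqref{atom} to each term, using $|g_k|\le2^kK$. This bounds the left side of \eqref{oncell} by
\[
(K+1)\,m(Q)+3K\,m(Q)\sum_{k\ge0}2^{k(1-p)}.
\]
The series equals $1+1/(2^{p-1}-1)\le2p'$, and \eqref{oncell} follows.

Now let $f$ be a $(1,p)$-atom associated with $R\in\mathcal R$. If $R$ is a singleton then $f=0$, so let $R=R_a^b(x)$. Let $Q_j=R_{h_j}^{h_{j+1}}(x)$ run over the cells of $\D_{\ell(x)}$ that meet $R$. By Proposition \ref{cells}(i) they satisfy $a/9<h_j<\beta a$, their number is $\lesssim1$, and $m(Q_j)\le8\beta\,m(R)$. Writing $e_S=\chi_S/m(S)$ and using $\int f\,dm=0$, we have
\[
f=\sum_j(f-f_{Q_j})\chi_{Q_j}+\sum_j\Big(\int_{Q_j}f\,dm\Big)(e_{Q_j}-e_R).
\]
By \eqref{oncell}, the first sum contributes $\lesssim p'$. Since $\|f\|_1\le1$, it remains to show that $\|e_{Q_j}-e_R\|_\fin\lesssim1$.

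If $S\subset S'$ are trapezoids with root $x$ and admissible depths, then $m(S')\le\beta\,m(S)$ by the computation in \eqref{sameroot}. So $\|e_S-e_{S'}\|_\fin\le\beta$ by \eqref{atom}. Since $a/9<h_j<\beta a$, we can join $R$ to $Q_j$ by $\lesssim1$ inclusions of this kind, namely
\[
R\supset R_a^{2a}(x),\qquad Q_j\supset R_{h_j}^{2h_j}(x),\qquad R_h^{2h}(x)\subset R_h^{4h}(x)\supset R_k^{2k}(x)\quad(h\le k\le2h).
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{$BMO$ spaces}

For $1\le q<\infty$, the space $BMO_q(m)$ consists of the functions $\varphi:V\to\mathbb C$, modulo constants, for which
\[
\|\varphi\|_{BMO_q}=\sup_{R\in\mathcal R}\Big(\frac1{m(R)}\int_R|\varphi-\varphi_R|^q\,dm\Big)^{1/q}<\infty.
\]
We put $BMO(m)=BMO_1(m)$. For every function $h$ supported in $R\in\mathcal R$,
\begin{equation}\label{swap}
\int h\,(\varphi-\varphi_R)\,dm=\int(h-h_R\chi_R)\,\varphi\,dm.
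\end{equation}
Applying this to atoms, we get $|\int f\varphi\,dm|\le\|f\|_\fin\|\varphi\|_{BMO}$ for $f\in H^1_\fin(m)$.

\begin{thm}[John--Nirenberg inequality]
Let $\varphi\in BMO(m)$ be nonconstant, and let $\eta=1/(4eA)$. Then $\|\varphi\|_{BMO_q}\le2Aq\,\|\varphi\|_{BMO}$ for $1\le q<\infty$. Moreover, for all $R\in\mathcal R$ and $\lambda>0$,
\begin{itemize}
\item[(i)] $\displaystyle\int_R\exp\big(\eta\,|\varphi-\varphi_R|/\|\varphi\|_{BMO}\big)\,dm\le2\,m(R)$;
\item[(ii)] $m(\{y\in R:\ |\varphi(y)-\varphi_R|>\lambda\|\varphi\|_{BMO}\})\le2e^{-\eta\lambda}m(R)$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion is trivial for $q=1$, so let $q=p'>1$. If $h$ is supported in $R$ and $\|h\|_p\le m(R)^{-1/q}$, then $(h-h_R\chi_R)/2$ is a $(1,p)$-atom. By Proposition \ref{atoms}, the integral \eqref{swap} has modulus at most $2Aq\|\varphi\|_{BMO}$. Taking the supremum over $h$ and $R$ proves the assertion.

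Expanding the exponential and using $q^q\le e^q\,q!$, we bound the integral in (i) by $m(R)\sum_{q\ge0}(2eA\eta)^q=2m(R)$. Chebyshev's inequality then gives (ii).
\end{proof}

\subsection{Duality between $H^1(m)$ and $BMO(m)$}

\begin{thm}\label{dual}
The following hold.
\begin{itemize}
\item[(i)] For $\varphi\in BMO(m)$, the functional $f\mapsto\int f\varphi\,dm$ on $H^1_\fin(m)$ extends uniquely to a bounded functional on $H^1(m)$, of norm at most $\|\varphi\|_{BMO}$.
\item[(ii)] Every bounded linear functional $\Lambda$ on $H^1(m)$ arises in this way, with $\|\varphi\|_{BMO}\le2\|\Lambda\|$.
\end{itemize}
\end{thm}

\begin{proof}
(i) A function $f\in H^1_\fin(m)$ has finite support. Let $\pi$ be the nearest point projection of $\mathbb C$ onto a closed disc containing the values of $\varphi$ on that support, and put $\psi=\pi\circ\varphi$. Since $|\psi-\pi(\varphi_R)|\le|\varphi-\varphi_R|$ for every $R$, the integral of $\psi$ against a $(1,\infty)$-atom has modulus at most $\|\varphi\|_{BMO}$. As $\psi$ is bounded, any atomic series for $f$ may be integrated against it term by term. Therefore
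\[
\Big|\int f\varphi\,dm\Big|=\Big|\int f\psi\,dm\Big|\le\|\varphi\|_{BMO}\|f\|_{H^1},
\]
and (i) follows by density.

(ii) Let $o_n$ be the ancestor of $o$ at level $n$. Given $y\in V$, the admissible trapezoid $R_j^{3j}(o_{2j})$ contains both $y$ and $o$ for large $j$. Hence $e_{\{y\}}-e_{\{o\}}\in H^1(m)$, and we may define
\[
\varphi(y)=\Lambda(e_{\{y\}}-e_{\{o\}}).
\]
By linearity, $\Lambda(f)=\int f\varphi\,dm$ for every finitely supported $f$ of integral zero. Given $R\in\mathcal R$, take $h$ supported in $R$ with $|h|\le1/m(R)$. By \eqref{swap} and \eqref{atom},
\[
\Big|\int h\,(\varphi-\varphi_R)\,dm\Big|=|\Lambda(h-h_R\chi_R)|\le2\|\Lambda\|.
\]
The supremum over $h$ and $R$ gives $\|\varphi\|_{BMO}\le2\|\Lambda\|$.
\end{proof}

\end{document}
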